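\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ht}{\tilde H^s(\Omega)}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of uniqueness for the\\ inverse fractional conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of Covi's theorem that a fractional conductivity in a bounded open set is determined by exterior measurements on two arbitrary, possibly disjoint, open sets. If two conductivities have the same data, we test their equations with $r-1$ and $r^2-1$, where $r^2$ is their quotient. A linear combination of the results is the integral of a non-negative function, and its vanishing forces $r=1$. No Liouville reduction, Runge approximation or Carleman estimate is involved. The proof needs only one measurement, and less regularity than the original one.

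\medskip
\noindent\emph{Keywords:} fractional conductivity equation, Calder\'on problem, partial data.\\
\emph{MSC:} 35R11, 35R30.
\end{abstract}

\section{Introduction}\label{intro}

This paper is concerned with uniqueness in a non-local version of the Calder\'on problem. In the classical problem \cite{Ca}, the coefficient of the equation $\nabla\cdot(\gamma\nabla u)=0$ in a bounded open set $\Omega\subset\R^n$ is to be found from boundary data. Covi \cite{Co} replaced this equation by
\begin{equation}\label{eq:problem}
\begin{cases}
(\nabla\cdot)^s(\Theta\cdot\nabla^s u)=0 & \text{in }\Omega,\\
u=f & \text{in }\Omega_e=\R^n\setminus\overline\Omega,
\end{cases}
\end{equation}
where $0<s<1$ and $\Theta(x,y)=\gamma(x)^{1/2}\gamma(y)^{1/2}\,\mathrm{Id}$. The data now lie in the exterior and are encoded in a Dirichlet-to-Neumann (DN) map $\Lambda^s_\gamma$. The definitions are recalled in Section \ref{prel}.

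Our aim is a short, self-contained proof of the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.1]{Co}}]\label{thm:covi}
Let $n\ge1$, $0<s<1$, and let $\Omega\subset\R^n$ be open and bounded. For $j=1,2$, assume that $\gamma_j:\R^n\to\R$ lies a.e.\ between two positive constants and that
\[
m_j:=\gamma_j^{1/2}-1\in W^{2s,n/2s}_c(\Omega).
\]
If $W_1,W_2\subset\Omega_e$ are non-empty open sets and
\[
\Lambda^s_{\gamma_1}[f]|_{W_2}=\Lambda^s_{\gamma_2}[f]|_{W_2}\qquad\text{for all }f\in C_c^\infty(W_1),
\]
then $\gamma_1=\gamma_2$ a.e.
\end{theorem}

The argument proves more. Call $\gamma$ \emph{admissible} if it is measurable, lies a.e.\ between two positive constants, and equals $1$ a.e.\ outside $\Omega$.

\begin{theorem}\label{thm:single}
Let $n,s,\Omega$ be as above, and let $\gamma_1,\gamma_2$ be admissible. Assume one of the following:
\begin{itemize}
\item[(a)] $m_j=\gamma_j^{1/2}-1\in\Ht$ for $j=1,2$;
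\item[(b)] for each $\tau>0$ one has $|\gamma_1-\gamma_2|\le\tau$ a.e.\ outside some compact subset of $\Omega$.
\end{itemize}
Fix $f\in C_c^\infty(\Omega_e)$ with $f\ge0$, $f\not\equiv0$, and a non-empty open set $W\subset\Omega_e\setminus\supp f$. If $\Lambda^s_{\gamma_1}[f]|_W=\Lambda^s_{\gamma_2}[f]|_W$, then $\gamma_1=\gamma_2$ a.e.
\end{theorem}

\begin{remark}
The spaces $W^{k,p}$ are defined in \cite{Co} for $1<p<\infty$, so the hypothesis of Theorem \ref{thm:covi} presupposes $2s<n$. In this whole range the theorem follows from case (a). We add case (b) because it also covers $n=1$, $s\ge1/2$, when the spaces are extended to $p\le1$ in the usual way. The second theorem of \cite{Co}, on reconstructing smoother conductivities from one datum of arbitrary sign, is a separate statement and is not treated here.
\end{remark}

The proof in \cite{Co} turns \eqref{eq:problem} into a fractional Schr\"odinger equation by a Liouville reduction, which requires multiplier theorems in Sobolev spaces. It then applies the uniqueness theorem of R\"uland and Salo \cite{RS} for $L^{n/2s}$ potentials, which rests on unique continuation and Runge approximation \cite{GSU}. A further Dirichlet problem leads back from the potential to the conductivity. Railo and Zimmermann \cite{RZ} later found an argument without Runge approximation, and Uhlmann and Zimmermann \cite{UZ} also removed the Liouville reduction, reaching $L^\infty$ conductivities. These two theorems allow $\gamma$ to be unknown in the exterior, but they require $W_1=W_2$. In particular, the last step in \cite{UZ} reads $\Lambda^s_\gamma[f]$ on a set where $f>0$, and that information is not available when $W_1$ and $W_2$ are disjoint. For disjoint sets, uniqueness can fail if $\gamma$ is unknown in the exterior \cite{RZc}.

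Our proof has two steps. Let $u_1,u_2$ be the two solutions with exterior value $f$, and let $r=(\gamma_1/\gamma_2)^{1/2}$. The first step shows that $u_2=ru_1$, and it is not new. The relation comes from \cite[Lemma 3.14]{RZ}, our derivation follows \cite{UZ}, and the plan of recovering the solution before the coefficient is that of \cite{GRSU}. This step uses a classical theorem of M.~Riesz \cite{Ri}, for which we include a short variant of the elementary proof of Berger and Schilling \cite{BS}.

The second step is the contribution of this paper. If $B_j$ is the bilinear form of the $j$-th equation, then $u_2=ru_1$ implies
\begin{multline}\label{eq:key}
B_2[u_2,r^2-1]-2B_1[u_1,r-1]\\
=\frac{C_{n,s}}2\iint\gamma_2(x)^{1/2}\gamma_2(y)^{1/2}\,\bigl(u_2(x)+u_2(y)\bigr)\,\frac{(r(x)-r(y))^2}{|x-y|^{n+2s}}\,dx\,dy .
\end{multline}
The left side is zero by the two equations, and $u_2\ge0$, so $r=1$ follows at once. Since we do not divide by a solution, this step needs neither a strong maximum principle nor unique continuation from measurable sets. We have not found \eqref{eq:key} in the literature, although related devices are familiar. Quotients serve as test functions in Picone-type uniqueness proofs \cite{BO} and in coefficient identification from interior data \cite{BCDPW}, and maximum principles are used for fractional inverse problems in \cite{LL}.

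Section \ref{prel} sets up the direct problem. Section \ref{main} proves Theorem \ref{thm:single}(a) and deduces Theorem \ref{thm:covi}. Section \ref{limit}, which is not needed when $2s<n$, treats case (b) and the exponents $n/2s\le1$.

\section{Preliminaries}\label{prel}

All functions are real valued, and relations between them hold almost everywhere. On $\R^n\times\R^n$ we use the notation
\[
Du(x,y)=u(x)-u(y),\qquad d\mu=\frac{C_{n,s}}2\,\frac{dx\,dy}{|x-y|^{n+2s}},
\]
where $C_{n,s}>0$ is the normalizing constant of $(-\Delta)^s$.

\paragraph{Sobolev spaces.}
We give $H^s=H^s(\R^n)$ the norm $\|u\|_{H^s}^2=\|u\|_{L^2}^2+\int(Du)^2d\mu$. The last term equals $\|(-\Delta)^{s/2}u\|_{L^2}^2$, see \cite{DPV}. The closures of $C_c^\infty(\Omega)$ in $H^s$ and in the Bessel potential space $W^{k,p}(\R^n)$ are denoted by $\Ht$ and $W_c^{k,p}(\Omega)$. Their elements vanish a.e.\ outside $\Omega$. By mollification, $\Ht$ contains every $H^s$ function with compact support in $\Omega$.

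If $p=n/2s>1$, then
\begin{equation}\label{eq:embed}
W_c^{2s,p}(\Omega)\subset\Ht .
\end{equation}
Indeed, $W^{2s,p}(\R^n)$ embeds in $L^q(\Omega)$ for all $q<\infty$, so for $\phi\in C_c^\infty(\Omega)$ H\"older's inequality gives $\|\phi\|_{H^s}^2=\int_\Omega\phi\,(\phi+(-\Delta)^s\phi)\,dx\le C\|\phi\|_{W^{2s,p}}^2$.

Our test functions are supplied by the following standard fact.

\begin{lemma}\label{lem:lip}
Let $v=(v_1,\dots,v_k)$ have components in $\Ht$. Let $\Phi$ be a Lipschitz function on a subset of $\R^k$ containing $0$ and the values of $v$, with $\Phi(0)=0$. Then $\Phi(v)\in\Ht$.
\end{lemma}

\begin{proof}
Extend $\Phi$ to a Lipschitz function on $\R^k$, and take $v^i\in C_c^\infty(\Omega)^k$ converging to $v$ in $H^s$. The functions $\Phi(v^i)$ have compact support in $\Omega$, are bounded in $H^s$, and converge to $\Phi(v)$ in $L^2$. A subsequence converges weakly in $\Ht$, and its limit must be $\Phi(v)$.
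\end{proof}

\paragraph{Non-local operators.}
Let $\gamma$ be admissible and put $a=\gamma^{1/2}$. The operator in \eqref{eq:problem} is the one defined by the bounded bilinear form
\[
B_\gamma[u,\phi]=\int a(x)a(y)\,Du\,D\phi\,d\mu,\qquad u,\phi\in H^s.
\]
For $\phi\in\Ht$, restricting $x$ to $\Omega$ and $y$ to a ball in $\Omega_e$ shows that $\int(D\phi)^2d\mu\ge c\|\phi\|_{L^2}^2$. Thus $B_\gamma$ is coercive on $\Ht$. By the Lax--Milgram theorem, for each $f\in H^s$ there is exactly one $u_f$ with
\begin{equation}\label{eq:weak}
u_f-f\in\Ht,\qquad B_\gamma[u_f,\phi]=0\quad\text{for all }\phi\in\Ht .
\end{equation}
This is the solution of \eqref{eq:problem}. For an open set $W\subset\Omega_e$, the measurement $\Lambda^s_\gamma[f]|_W$ is the distribution $g\mapsto B_\gamma[u_f,g]$, $g\in C_c^\infty(W)$.

\section{Main results}\label{main}

From now on $f$ and $W$ are as in Theorem \ref{thm:single}, and $\gamma_1,\gamma_2$ are admissible. We write $a_j=\gamma_j^{1/2}$, $B_j=B_{\gamma_j}$ and $r=a_1/a_2$, and we let $u_j$ be the solution of \eqref{eq:weak} for $\gamma_j$.

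\paragraph{Conductivity equation.}
We begin with the weak maximum principle.

\begin{lemma}\label{lem:max}
One has $u_j\ge0$.
\end{lemma}

\begin{proof}
Since $f\ge0$ and $f=0$ in $\Omega$, the negative part $u_j^-=(u_j-f)^-$ lies in $\Ht$ by Lemma \ref{lem:lip}. From $(Du_j^-)^2\le-Du_j\,Du_j^-$ we get $B_j[u_j^-,u_j^-]\le-B_j[u_j,u_j^-]=0$, so $u_j^-=0$.
\end{proof}

\paragraph{DN map.}
Away from $\supp f$, the measurement is a potential of $a_ju_j$. Riesz's theorem says that such a potential determines its density.

\begin{lemma}\label{lem:riesz}
Let $v\in L^1(\Omega)$ and $\alpha>n$. If $\int_\Omega v(y)|x-y|^{-\alpha}dy=0$ for all $x\in W$, then $v=0$.
\end{lemma}

\begin{proof}
We have $\Delta_x|x-y|^{-\beta}=\beta(\beta+2-n)|x-y|^{-\beta-2}$, and the constant is non-zero for $\beta>n$. Applying the Laplacian repeatedly, we find
\[
\int_\Omega v(y)\,|x-y|^{-\alpha}P\bigl(|x-y|^{-2}\bigr)\,dy=0,\qquad x\in W,
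\]
for every polynomial $P$. For fixed $x\in W$, the variable $t=|x-y|^{-2}$ stays in a compact subinterval of $(0,\infty)$. Approximating $t^{-\alpha/2}e^{-1/t}$ uniformly by polynomials there gives
\[
\int_\Omega v(y)\,e^{-|x-y|^2}dy=0,\qquad x\in W.
\]
This convolution is real analytic in $x\in\R^n$, so it vanishes everywhere. Taking Fourier transforms yields $v=0$.
\end{proof}

\begin{lemma}\label{lem:weighted}
If $\Lambda^s_{\gamma_1}[f]|_W=\Lambda^s_{\gamma_2}[f]|_W$, then $u_2=ru_1$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(W)$. In $W$ we have $u_j=0$ and $a_j=1$. Hence $Du_j\,Dg=-g(x)u_j(y)-g(y)u_j(x)$, and
\[
B_j[u_j,g]=-C_{n,s}\int_W g(x)\int_{\R^n}\frac{a_j(y)u_j(y)}{|x-y|^{n+2s}}\,dy\,dx .
\]
The function $v=a_1u_1-a_2u_2\in L^2$ vanishes outside $\Omega$. Subtracting the formulas for $j=1,2$ shows that it satisfies the hypothesis of Lemma \ref{lem:riesz} with $\alpha=n+2s$. Thus $a_1u_1=a_2u_2$.
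\end{proof}

\paragraph{The inverse problem.}
It remains to pass from the solutions to the coefficients.

\begin{proof}[Proof of Theorem \ref{thm:single}(a)]
Write $u=u_2$ and $A=a_2(x)a_2(y)$. Since $a_1=ra_2$, and $ru_1=u$ by Lemma \ref{lem:weighted},
\begin{equation}\label{eq:flux}
a_1(x)a_1(y)\,Du_1=A\,\bigl(r(y)u(x)-r(x)u(y)\bigr).
\end{equation}
Expanding both sides shows that any two functions $r,u$ satisfy
\begin{equation}\label{eq:algebra}
\bigl(r(x)+r(y)\bigr)Du-2\bigl(r(y)u(x)-r(x)u(y)\bigr)=\bigl(u(x)+u(y)\bigr)Dr .
\end{equation}
Now $r=(1+m_1)/(1+m_2)$, and $(m_1,m_2)$ takes its values in a compact square in $(-1,\infty)^2$. So $r-1$ and $r^2-1$ belong to $\Ht$ by Lemma \ref{lem:lip}. Multiply \eqref{eq:algebra} by $A\,Dr$ and integrate. By \eqref{eq:flux} and \eqref{eq:weak},
\[
\int A\,\bigl(u(x)+u(y)\bigr)(Dr)^2\,d\mu=B_2[u_2,r^2-1]-2B_1[u_1,r-1]=0 .
\]
The integrand is non-negative by Lemma \ref{lem:max}, so it vanishes a.e. For $y$ in the non-empty open set $\{f>0\}$ we have $u(y)>0$ and $r(y)=1$. Therefore $r(x)=1$ for a.e.\ $x\in\R^n$.
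\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covi}]
Choose disjoint open balls $W'\subset W_1$ and $W\subset W_2$, and a non-zero $f\in C_c^\infty(W')$ with $f\ge0$. For $2s<n$, the inclusion \eqref{eq:embed} gives $m_j\in\Ht$. Thus the $\gamma_j$ are admissible, and Theorem \ref{thm:single}(a) applies. For $2s\ge n$, see the end of Section \ref{limit}.
\end{proof}

\section{A limit case}\label{limit}

The regularity of the conductivities was used only to make $r-1$ and $r^2-1$ test functions. Without it, the relation $u_2=ru_1$ still gives $r$ some interior regularity. This follows from the well-known logarithmic estimate (compare \cite{DKP}), which we derive from the non-local Picone identity (compare \cite{FS}).

\begin{lemma}\label{lem:log}
If $V\Subset\Omega$ is open, then $u_j>0$ a.e.\ in $V$ and $\int_{V\times V}(D\log u_j)^2d\mu<\infty$.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ in $V$, and let $z=u_j+\epsilon$ with $\epsilon>0$. By Lemmas \ref{lem:lip} and \ref{lem:max}, the function $\eta^2/z=\eta^2/(u_j-f+\epsilon)$ lies in $\Ht$. Picone's identity reads
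\[
Du_j\,D(\eta^2/z)=(D\eta)^2-Q,\qquad Q=z(x)z(y)\bigl(D(\eta/z)\bigr)^2\ge0 .
\]
Hence \eqref{eq:weak} gives $\int a_j(x)a_j(y)\,Q\,d\mu=B_j[\eta,\eta]$, which does not depend on $\epsilon$. On $V\times\{f>0\}$ we have $Q\ge f(y)/z(x)$. On $V\times V$ we have $Q=4\sinh^2(\frac12D\log z)\ge(D\log z)^2$. Letting $\epsilon\to0$, Fatou's lemma gives the first claim from the first bound, and then the second claim from the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}(b)]
Fix $t>1$ and put $R=\max(r,t)$. By (b), $R-t$ vanishes outside a compact set $K\subset\Omega$. Choose an open set $V$ with $K\subset V\Subset\Omega$. By Lemmas \ref{lem:weighted} and \ref{lem:log}, $\log r=\log u_2-\log u_1$ in $V$. Since $|DR|\le\|r\|_{L^\infty}|D\log r|$, it follows that $DR\in L^2(V\times V,\mu)$. Outside $V\times V$, the bounded function $DR$ vanishes unless one variable is in $K$ and the other is outside $V$, and such pairs form a set of finite $\mu$-measure. Thus $R-t\in\Ht$, and $R^2-t^2\in\Ht$ by Lemma \ref{lem:lip}.

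Let $u$ and $A$ be as before, and let $e=R-r\ge0$. Using \eqref{eq:flux}, and \eqref{eq:algebra} with $R$ in place of $r$, we get
\begin{align*}
0&=B_2[u_2,R^2-t^2]-2B_1[u_1,R-t]\\
&=\int A\,\Bigl\{\bigl(u(x)+u(y)\bigr)(DR)^2+2u(x)e(y)\,DR-2u(y)e(x)\,DR\Bigr\}\,d\mu .
\end{align*}
Wherever $e>0$, the function $R$ takes its least value $t$. So $e(y)DR\ge0\ge e(x)DR$, and all three terms are non-negative. The first must then vanish, and taking $y\in\{f>0\}$ gives $R=t$ a.e. Hence $r\le t$ for every $t>1$, that is, $\gamma_1\le\gamma_2$. Exchanging the indices finishes the proof.
\end{proof}

Finally, consider Theorem \ref{thm:covi} for $2s\ge n$, so that $n=1$ and $p=1/2s\le1$. Here $W^{2s,p}(\R)$ is read as the Triebel--Lizorkin space $F^{1/p}_{p,2}(\R)$ or $F^{1/p}_{p,p}(\R)$, or as the classical space $W^{1,1}(\R)$ if $s=1/2$. Each of these embeds continuously in $L^\infty(\R)$. This is elementary for $W^{1,1}$, and $F^{n/p}_{p,q}(\R^n)\hookrightarrow L^\infty(\R^n)$ holds for $0<p\le1$ and $0<q\le\infty$ by \cite{ST}. Thus $m_1$ and $m_2$ are uniform limits of functions in $C_c^\infty(\Omega)$. The conductivities are therefore admissible and satisfy (b), and Theorem \ref{thm:single} applies with $f$ and $W$ chosen as in Section \ref{main}.

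\end{document}
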